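\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\mathsf b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\title[Harnack inequalities in the supercritical fast-diffusion range]{Time-insensitive Harnack inequalities for nonlocal parabolic equations in the full supercritical fast-diffusion range}
\author{Claude}
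\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $(u^q)_t+\mathcal Lu=0$, $1<p<q+1$, where $\mathcal L$ is a nonlocal operator of $p$-Laplace type and of order $sp$, with a kernel that is only measurable in space and time. For every $p>p_c=\frac{(q+1)N}{N+sq}$ we prove an intrinsic Harnack inequality without waiting time for locally non-negative solutions, with constants that remain bounded as $s\uparrow1$. For solutions in the whole space we obtain the full forward, backward and elliptic Harnack inequality, and we show that the initial data determine such a solution up to a constant factor, whatever the kernel. All these statements fail for $p\le p_c$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subset\R^N$, $N\ge1$, be an open set, possibly the whole space, and let $\Omega_T:=\Omega\times(0,T)$. Our subject is the doubly nonlinear equation
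\begin{equation}\label{eq}
(|u|^{q-1}u)_t+\mathcal Lu=0\quad\text{in }\Omega_T,\qquad 1<p<q+1,
\end{equation}
with
\[
\mathcal Lu(x,t)=\operatorname{P.V.}\int_{\R^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy .
\]
The kernel is measurable and, for some $s\in(0,1)$ and $0<K_1\le K_2$,
\begin{equation}\label{K}
\frac{(1-s)K_1}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{(1-s)K_2}{|x-y|^{N+sp}} .
\end{equation}
Solutions are non-negative in $\Omega_T$ but may change sign outside. We set
\[
\omega:=q+1-p,\qquad \sigma:=\frac{p-1}{q}\in(0,1),\qquad p_c:=\frac{(q+1)N}{N+sq}.
\]
The condition $p>p_c$ reads $spq>N\omega$. When it holds, we fix $s_0\in(0,s]$ with $N\omega/q<s_0p<N$ and put
\[
\chi:=\frac{s_0p}{N}\in(0,1),\qquad\beta:=q\chi-\omega>0 .
\]
By the \emph{data} we mean $N,p,q,K_1,K_2,s_0$, and $\gamma$, $\bb$ stand for constants larger than $1$ that are determined by the data. The order $s$ is not on this list, so our estimates are uniform as $s\uparrow1$.

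Let us recall what is known. For the local equation in the supercritical fast-diffusion range, the Harnack inequality is \emph{time-insensitive}: the supremum and the infimum are comparable on one and the same intrinsic cylinder; see DiBenedetto, Gianazza and Vespri \cite{DGV} and, for the doubly nonlinear case, \cite{BDGLS}. For linear nonlocal equations, Kassmann and Weidner \cite{KW} proved the parabolic Harnack inequality. Liao and Weidner \cite{LW} then showed that it is time-insensitive for solutions in the whole space, but not for local solutions. For slow diffusion we refer to Prasad \cite{Pra} and to \cite{SSYslow}, and for integral Harnack estimates in the fast range to \cite{CCI,CDS0,SZ}.

The first pointwise result for \eqref{eq} is due to Savchenko, Skrypnik and Yevgenieva \cite{SSY}. They proved a Harnack inequality with a waiting time for $\widetilde p_c<p<q+1$, where $\widetilde p_c>p_c$ is the root of $sp(p-1)=N(q+1-p)$. They asked what happens for $p_c<p\le\widetilde p_c$, and whether the inequality of \cite{DGV} has a nonlocal analogue. Cassanello, De Filippis and Stanko \cite{CDS} have since removed the waiting time and reached every $p>p_c$. In the fast range their proof uses a comparison principle, and it requires a time-independent kernel and a continuous solution that is non-negative in all of $\R^N$. In the setting of \cite{SSY} they still need $p>\widetilde p_c$. They also show that local solutions need not satisfy a time-insensitive inequality. The constants in both papers depend on $s$.

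To state our results, let $Q_{\rho,\theta}:=B_\rho(x_0)\times(t_0-\theta,t_0+\theta)$ and
\begin{gather*}
\mu^\pm_{x,\rho}(t):=(1-s)\int_{\R^N}\frac{u_\pm(y,t)^{p-1}}{(\rho+|x-y|)^{N+sp}}\,dy,\\
\Tail(v,Q_{\rho,\theta}):=\bigg((1-s)\int_{t_0-\theta}^{t_0+\theta}\int_{\R^N\setminus B_\rho(x_0)}\frac{|v(y,t)|^{p-1}}{|y-x_0|^{N+sp}}\,dy\,dt\bigg)^{1/q}.
\end{gather*}
In Theorems \ref{T1}--\ref{T3} we assume $p_c<p<q+1$, and the constants $\delta\in(0,1)$ and $L,C_1,C_2>1$ depend only on the data. The first theorem covers the whole supercritical range in the setting of \cite{SSY}.

\begin{theorem}\label{T1}
Let $u$ be a local weak solution of \eqref{eq}--\eqref{K} with $u\ge0$ in $\Omega_T$. Then $u$ has a continuous representative in $\Omega_T$. Suppose that $u_0:=u(x_0,t_0)>0$, put $\theta:=u_0^{\omega}\rho^{sp}$, and assume
\[
Q_{8\rho,L\theta}\subset\Omega_T,\qquad \Tail(u_-,Q_{\rho,L\theta})\le u_0/C_1 .
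\]
Then
\begin{equation}\label{H1}
\frac1{C_2}\sup_{B_\rho(x_0)\times(t_0-\delta\theta,t_0]}u\le u_0\le C_2\inf_{B_\rho(x_0)\times[t_0,t_0+\delta\theta)}u
\end{equation}
and
\begin{equation}\label{H2}
\frac{u_0^q}{C_2}\le\int_{t_0-\delta\theta}^{t_0}\bigg[\frac1{\rho^{sp}}\fint_{B_\rho(x_0)}u^{p-1}\,dx+\mu^+_{x_0,\rho}(t)\bigg]dt\le C_2u_0^q .
\end{equation}
\end{theorem}

The second theorem shows that time-insensitivity can be destroyed only by the values of $u$ near or beyond the boundary of the domain.

\begin{theorem}\label{T2}
Let $u$, $u_0$, $\theta$ be as in Theorem \ref{T1}, and suppose that for some $R\ge4\rho$
\begin{equation}\label{outer}
Q_{4R,L\theta}\subset\Omega_T,\qquad\Tail(u,Q_{R,L\theta})\le u_0/C_1 .
\end{equation}
Then
\begin{equation}\label{H3}
\frac1{C_2}\sup_{Q_{\rho,\delta\theta}}u\le u_0\le C_2\inf_{Q_{\rho,\delta\theta}}u .
\end{equation}
In particular, if $\Omega=\R^N$, then \eqref{H3} holds whenever $[t_0-L\theta,t_0+L\theta]\subset(0,T)$, with no condition on the tail.
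\end{theorem}

It was observed in \cite{CDS} that a small tail at the scale $\rho$ leads to a time-insensitive estimate. The point of Theorem \ref{T2} is that the constants do not depend on $R/\rho$. By the examples in \cite{CDS,LW}, the tail condition in \eqref{outer} cannot be dropped for local solutions. In the whole space we can say more.

\begin{theorem}\label{T3}
Let $u,\tilde u\ge0$ be local weak solutions in $\R^N\times(0,T)$, for two possibly different kernels satisfying \eqref{K}. Assume that
\begin{equation}\label{init}
\limsup_{t\downarrow0}\int\zeta\,u^q(\cdot,t)\,dx\le\limsup_{t\downarrow0}\int\zeta\,\tilde u^q(\cdot,t)\,dx
\end{equation}
for every continuous, compactly supported $\zeta\ge0$. Then, for $x,y\in\R^N$ and $t,\tau\in(0,T)$,
\[
u(x,t)\le C_2\,\tilde u(y,\tau)\qquad\text{whenever}\quad \tfrac12\tau\le t\le2\tau\quad\text{and}\quad L|x-y|^{sp}\,\tilde u(y,\tau)^\omega<\tau .
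\]
\end{theorem}

Thus two solutions with the same initial trace, which may be a measure, satisfy $C_2^{-1}\tilde u\le u\le C_2\tilde u$ everywhere. This is a nonlinear counterpart of Aronson's bounds: two-sided estimates for the model kernel (see \cite{Vaz} for $q=1$) pass to all kernels \eqref{K}. The choice $\tilde u=u$ gives $u(x,2t)\le C_2u(x,t)$. For time-independent operators, inequalities of this kind come from the scaling argument of B\'enilan and Crandall \cite{BC}, which is not available here.

Finally, the range of $p$ is optimal, even for the model kernel and with any waiting time.

\begin{theorem}\label{T4}
Let $1<p\le p_c$ and $K=(1-s)|x-y|^{-N-sp}$, and let $C,L>1$, $\delta\ge0$ be arbitrary. There are a bounded, positive, continuous weak solution in $\R^N\times(0,\infty)$, a point $(x_0,t_0)$ and a radius $\rho$ such that, with $\theta=u(x_0,t_0)^\omega\rho^{sp}$,
\[
t_0>L\theta\qquad\text{and}\qquad u(x_0,t_0)>C\inf_{B_\rho(x_0)}u(\cdot,t_0+\delta\theta).
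\]
\end{theorem}

The positive results rest on three propositions, in which $p_c<p<q+1$. In the first two, $u$ is a local weak solution with $u\ge0$ in $\Omega_T$.

\begin{proposition}\label{Pup}
Let $B_{8\rho}(x_0)\times[t_1,t_2]\subset\Omega_T$, $\tau:=(t_2-t_1)/\rho^{sp}$ and
\[
M:=\fint_{B_{4\rho}(x_0)}u^q(\cdot,t_1)\,dx+\int_{t_1}^{t_2}\mu^+_{x_0,\rho}\,dt+\tau^{q/\omega}.
\]
Then
\begin{equation}\label{up}
\sup_{t_1\le t\le t_2}\fint_{B_{3\rho}(x_0)}u^q(\cdot,t)\,dx\le\gamma M,\qquad
\esssup_{B_\rho(x_0)}u(\cdot,t_2)\le\gamma\Big(\frac{M^\chi}{\tau}\Big)^{1/\beta}.
\end{equation}
\end{proposition}

The second says that one small value of $u$ controls the past.

\begin{proposition}\label{Pback}
There is $L>1$, depending only on the data, with the following property. Let $k>0$, $\theta:=Lk^\omega\rho^{sp}$, $B_{8\rho}(x_0)\times(t_0-\theta,t_0]\subset\Omega_T$, and suppose
\[
\essinf_{B_\rho(x_0)}u(\cdot,t_0)\le k,\qquad\int_{t_0-\theta}^{t_0}\mu^-_{x_0,\rho}\,dt\le k^q .
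\]
Then
\begin{gather}
\sup_{t_0-\theta<t\le t_0-\theta/2}\fint_{B_{5\rho}(x_0)}u^q(\cdot,t)\,dx+\int_{t_0-\theta}^{t_0}\mu^+_{x_0,\rho}\,dt\le\gamma k^q,\label{back1}\\
\esssup_{B_\rho(x_0)}u(\cdot,t)\le\gamma k\qquad\text{for }t_0-\theta/2\le t\le t_0 .\label{back2}
\end{gather}
The bound \eqref{back2} also holds at each $t\in(t_0,t_0+\theta]$, $t<T$, for which $\int_{t_0}^t\mu^+_{x_0,\rho}\le k^q$.
\end{proposition}

The third controls the future.

\begin{proposition}\label{Pcomp}
Let $u,\tilde u$ be local weak solutions in $B_{4R}\times(0,T)$, non-negative there, for two kernels satisfying \eqref{K}. Let \eqref{init} hold for $\zeta$ supported in $B_{4R}$. Let $k>0$, $\rho\le R/4$, $\theta:=Lk^\omega\rho^{sp}$ and $t_*\in[\theta/2,2\theta]$, with $\theta,t_*<T$. If $\inf_{B_\rho}\tilde u(\cdot,\theta)\le k$ and
\begin{equation}\label{comphyp}
(1-s)\int_{\R^N\setminus B_R}\bigg(\int_0^\theta\tilde u_-^{p-1}\,dt+\int_0^{t_*}u_+^{p-1}\,dt\bigg)\frac{dy}{|y|^{N+sp}}\le2^{-N-p}k^q,
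\end{equation}
then $u(\cdot,t_*)\le\gamma k$ in $B_\rho$.
\end{proposition}

\begin{remark}
A large factor like $L$ appears also in \cite{CDS}, whereas \cite{SSY} uses the cylinder $Q_{16\rho,4\theta}$. Our proofs of the right inequality in \eqref{H1} and the left one in \eqref{H2} use only $Q_{8\rho,\theta}$. On this shorter cylinder, Proposition \ref{Pback} with radius $L^{-1/(sp)}\rho$ gives the left inequality in \eqref{H1} on the smaller ball, together with $\int_{t_0-\theta}^{t_0}\mu^+_{x_0,\rho}\,dt\le\gamma u_0^q$. For $p>\widetilde p_c$, this bound and the local supremum estimate of \cite{SSY} restore the full ball, so \cite[Theorem 1.1]{SSY} is recovered. We do not treat the range $p\ge q+1$.
\end{remark}

Two steps are new. The first is Lemma \ref{Lmass}, which shows that a large mass spreads over a set of definite measure, however concentrated it is initially. It uses no upper bound for $u$ and no comparison principle, and this is what removes $\widetilde p_c$. The second is the proof of Proposition \ref{Pcomp}, where $\sigma<1$ leads to a sublinear inequality for the tail. The use of a weak $(1,1)$ estimate there is inspired by the work of Quinn and Verbitsky on sublinear integral equations \cite{QV,Ver}.

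The remaining tools adapt known ideas. Levels that move with the tail come from \cite{KW,Liao}. Lemma \ref{LDG}(b) is a version of \cite[Lemma 3.2]{CDS}, where the approach is credited to Liao; see also \cite{Pra}. Lemma \ref{Lexp} combines a logarithmic estimate with the change of variables of \cite{DGV}. The bounded test functions of Section \ref{Sup} are those of Kilpel\"ainen and Mal\'y \cite{KM}.

Section \ref{Saux} contains definitions and preliminary estimates, and Section \ref{Sexp} the expansion of positivity. The three propositions are proved in Sections \ref{Sup}--\ref{Scomp}, and the theorems in Sections \ref{Sthm} and \ref{Ssharp}.

\section{Auxiliary Propositions}\label{Saux}

This section uses $s\ge s_0$ and $s_0p<N$, but not $\beta>0$.

\subsection{Definitions and Notations}

We write $a\asymp b$ if $\gamma^{-1}b\le a\le\gamma b$, and
\[
\E_t(u,\varphi):=\frac12\iint_{\R^N\times\R^N}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y,t)\,dx\,dy .
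\]

\begin{definition}
A measurable $u:\R^N\times(0,T)\to\R$ is a \emph{local weak solution} in $\Omega_T$ if
\[
u\in C\big((0,T);L^{q+1}_{loc}(\Omega)\big)\cap L^p_{loc}\big(0,T;W^{s,p}_{loc}(\Omega)\big),\qquad\mu^\pm_{0,1}\in L^1_{loc}(0,T),
\]
and, for all $0<t_1<t_2<T$ and all bounded $\varphi\in W^{s,p}(\R^N)$ with compact support in $\Omega$,
\begin{equation}\label{weak}
\int|u|^{q-1}u\,\varphi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E_t(u,\varphi)\,dt=0 .
\end{equation}
\end{definition}

By density this agrees with the usual formulation with time-dependent test functions. By continuity in $L^{q+1}$, a bound that holds a.e.\ in a cylinder holds a.e.\ on each time slice.

The function
\begin{equation}\label{scale}
k^{-1}u(x_0+\rho x,\,t_0+k^\omega\rho^{sp}t)
\end{equation}
solves an equation of the same type with the same $K_1,K_2$. This scaling maps $\mu^\pm_{x_0,\rho}\,dt$ to $k^q\mu^\pm_{0,1}\,dt$. Accordingly, \emph{in the lemmas of Sections \ref{Saux} and \ref{Sexp}, $u$ is a weak solution in $B_8\times I$, non-negative there, $I$ is an interval, and $\mu^\pm:=\mu^\pm_{0,1}$.}

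We use two standard iteration lemmas \cite[Lemmas 7.1 and 6.1]{Giu}. If $Y_{j+1}\le A\bb^jY_j^{1+\chi}$ and $Y_0\le A^{-1/\chi}\bb^{-1/\chi^2}$, then $Y_j\to0$. If $S\ge0$ is bounded on $[3,4]$ and $S(r)\le\frac12S(r')+A(r'-r)^{-a}$ for $r<r'$, then $S(3)\le C(a)A$.

The next lemma goes back to Bourgain, Brezis and Mironescu \cite{BBM}. Put
\[
E_r(f):=(1-s)\iint_{B_r\times B_r}\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy .
\]

\begin{lemma}\label{LSob}
For $1\le r\le8$, $f\in W^{s,p}(B_r)$ and $0\le g\in L^1(B_r)$,
\[
\iint_{B_r\times B_r}|f(x)-f(y)|^p\le\gamma E_r(f),\qquad
\int_{B_r}|f|^pg^\chi\le\gamma\Big(E_r(f)+\int_{B_r}|f|^p\Big)\Big(\int_{B_r}g\Big)^\chi .
\]
\end{lemma}

\begin{proof}
For $s=s_0$ the first inequality is trivial, and the second follows from H\"older's inequality and the embedding $W^{s_0,p}(B_r)\subset L^{p/(1-\chi)}(B_r)$. It remains to see that $E_r(f)$ is comparable to a non-decreasing function of $s$.

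Let $\Gamma(z):=\int_{B_r\cap(B_r-z)}|f(x+z)-f(x)|^pdx$. Since $B_r$ is convex, $\Gamma(z)\le2^p\Gamma(z/2)$. Hence the numbers $A_i:=\int_{2^{3-i}<|z|\le2^{4-i}}\Gamma(z)|z|^{-N-p}dz$, $i\ge0$, are non-decreasing. With $\xi=2^{-(1-s)p}$,
\[
E_r(f)\asymp(1-\xi)\sum_{i\ge0}\xi^iA_i=A_0+\sum_{i\ge1}\xi^i(A_i-A_{i-1}).\qedhere
\]
\end{proof}

\begin{remark}\label{Rcont}
Liao \cite[Theorem 1.1]{Liao} proved that for $q=1$ and any $p>1$, locally bounded local weak solutions are continuous. It follows that, for any $q$, a solution is continuous in every open cylinder where $0<a\le u\le b<\infty$. Indeed, let $g:\R\to\R$ be increasing and bi-Lipschitz with $g(z)=z^q$ on $[a,b]$. In that cylinder $v=g(u)$ solves the equation with $q=1$ and the kernel $K\big|\frac{u(x,t)-u(y,t)}{v(x,t)-v(y,t)}\big|^{p-1}$, where the quotient is read as $1$ if it is undefined. This kernel satisfies \eqref{K} with other constants.
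\end{remark}

\subsection{Algebraic Lemma}

\begin{lemma}\label{Lalg}
If $m\ge p$, $0\le\zeta_1<\zeta_2$ and $0<A\le G$, then
\[
A^{p-1}\Big[\frac A{2G}\zeta_1^m-(\zeta_2^m-\zeta_1^m)\Big]\ge-m^p(3G)^{p-1}\zeta_2^{m-p}(\zeta_2-\zeta_1)^p .
\]
\end{lemma}

\begin{proof}
Let $d=\zeta_2^m-\zeta_1^m\le m\zeta_2^{m-1}(\zeta_2-\zeta_1)$. If the bracket is negative, then $A\zeta_2^m=A\zeta_1^m+Ad\le3Gd$. The left side is then at least $-A^{p-1}d\ge-(3G)^{p-1}d^p\zeta_2^{-m(p-1)}$.
\end{proof}

\subsection{Energy Estimates}

\begin{lemma}\label{Lchain}
Let $[t_1,t_2]\subset I$. Let $\eta(x,t)\ge0$ be Lipschitz and vanish for $|x|\ge7$, and let $\lambda(t)$ be absolutely continuous. Let $\Phi(z,\lambda)$, $z\ge0$, satisfy $\partial_z\Phi=qz^{q-1}\phi(z,\lambda)$. Assume that $\phi$ and $\partial_\lambda\Phi$ are bounded and continuous, and that $\phi$ is monotone and uniformly Lipschitz in $z$. Then $\int\Phi(u,\lambda)\eta\,dx$ is absolutely continuous on $[t_1,t_2]$, and
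\[
\frac d{dt}\int\Phi(u,\lambda)\eta\,dx=\int\big[\lambda'\,\partial_\lambda\Phi(u,\lambda)\,\eta+\Phi(u,\lambda)\,\eta_t\big]dx-\E_t\big(u,\phi(u,\lambda)\eta\big).
\]
\end{lemma}

\begin{proof}
Changing the sign if necessary, let $\phi$ be non-decreasing, so that $\Phi$ is convex in $z^q$. For a.e.\ $t$ the function $\varphi(t):=\phi(u(t),\lambda(t))\eta(t)$ is admissible in \eqref{weak}. Thus, for $h>0$,
\[
\int\big[\Phi(u(t+h),\lambda(t))-\Phi(u(t),\lambda(t))\big]\eta(t)\,dx\ge\int\big[u^q(t+h)-u^q(t)\big]\varphi(t)\,dx=-\int_t^{t+h}\E_\tau(u(\tau),\varphi(t))\,d\tau .
\]
Add the increment obtained by moving $\lambda$ and $\eta$ from time $t$ to time $t+h$ with $u(t+h)$ frozen. Divide by $h$, integrate in $t$ over a subinterval, and let $h\to0$.

The added term converges because $u$ is continuous in $L^{q+1}(B_7)$. For the energy term, on $B_{15/2}\times B_{15/2}$ the Steklov averages of $K|x-y|^{(N+sp)/p}|u(x)-u(y)|^{p-2}(u(x)-u(y))$ converge in $L^{p/(p-1)}$, and $\varphi\in L^p(W^{s,p})$. On the remaining pairs that contribute, the flux is integrable and $\varphi$ is bounded. We obtain the integrated identity with ``$\ge$''. Backward differences give ``$\le$''.
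\end{proof}

In the next lemma the time is fixed and $\phi\ge0$ is bounded and Lipschitz. Moreover $\eta=\zeta^m$, where $m\ge p$ depends on the data and $\zeta:\R^N\to[0,1]$ is $\Lambda$-Lipschitz, $\Lambda\ge1$, and vanishes outside $B_7$.

\begin{lemma}\label{Len}
{\rm(i)} Let $\phi$ be non-increasing. Suppose that, whenever $\phi(a)>0$, we have $G(a)\ge a$ and $\phi(b)-\phi(a)\ge\phi(a)(a-b)/G(a)$ for $0\le b<a$. Then
\[
-\E_t(u,\phi(u)\eta)\ge\tfrac12\D-\gamma\Lambda^p\int_{\{\zeta>0\}}\phi(u)G(u)^{p-1}\zeta^{m-p}\,dx-\gamma\mu^-\int\phi(u)\eta\,dx,
\]
where
\[
\D:=\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}\,|\phi(u(x))-\phi(u(y))|\,\eta(y)\,K\,dx\,dy .
\]

{\rm(ii)} Let $\phi\le1$ be non-decreasing and vanish on $(-\infty,\ell]$, $\ell>0$. Suppose that $G(a)\ge a$ and $\phi(a)-\phi(b)\ge(a-b)/G(a)$ for $\ell\le b<a$. If $\operatorname{supp}\zeta\subset B_{r'}\subset B_7$, then
\[
\E_t(u,\phi(u)\eta)\ge\tfrac12\D-\gamma\Lambda^p\int_{B_{r'}\cap\{u>\ell\}}G(u)^{p-1}dx-\int\phi(u(y))\eta(y)\int_{\R^N\setminus B_{r'}}u_+(x)^{p-1}K\,dx\,dy,
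\]
where $\D$ is defined as above with $\eta(x)$ in place of $\eta(y)$.

{\rm(iii)} In both cases, if $\eta\ge\eta_0$ in $B_r$ and $W$ is Lipschitz with $|W'|^p\le|\phi'|$, then $\D\ge\gamma^{-1}\eta_0E_r(W(u))$.
\end{lemma}

\begin{proof}
By symmetry, $\E_t$ is the integral, without the factor $\frac12$, over the pairs with $a:=u(x)>b:=u(y)$. Note that $\int|\zeta(x)-\zeta(y)|^pK\,dy\le\gamma\Lambda^p$, thanks to the factor $1-s$.

(i) If $b\ge0$, the integrand of $-\E_t$ is $K$ times
\[
(a-b)^{p-1}\big[(\phi(b)-\phi(a))\eta(y)-\phi(a)(\eta(x)-\eta(y))\big].
\]
Keep half of the first term. The rest can be negative only if $\phi(a)>0$ and $\zeta(x)>\zeta(y)$. By Lemma \ref{Lalg} with $A=a-b$, it is then at least $-\gamma\phi(a)G(a)^{p-1}\zeta(x)^{m-p}|\zeta(x)-\zeta(y)|^p$.

If $b<0$, then $y\notin B_8$ and $\zeta(y)=0$. The integrand is at least $-\gamma(G(a)^{p-1}+|b|^{p-1})\phi(a)\eta(x)K$. The first summand has the form just found, and the second produces $\mu^-$.

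(ii) Now the integrand of $\E_t$ is $K$ times
\[
(a-b)^{p-1}\big[(\phi(a)-\phi(b))\eta(x)-\phi(b)(\eta(y)-\eta(x))\big].
\]
The second term can be negative only if $b>\ell$ and $\zeta(y)>\zeta(x)$. For $x\in B_{r'}$ we use Lemma \ref{Lalg} as before. For $x\notin B_{r'}$ the expression is at least $-a^{p-1}\phi(b)\eta(y)$.

(iii) By H\"older's inequality, $|W(a)-W(b)|^p\le(a-b)^{p-1}|\phi(a)-\phi(b)|$.
\end{proof}

\subsection{De Giorgi Type Lemma}

\begin{lemma}\label{LDG}
There are $\nu,c_0\in(0,1)$, depending only on the data, with the following property. If $[t_1,t_2]\subset I$ and $\int_{t_1}^{t_2}\mu^-\le c_0$, then $u^q(\cdot,t_2)\ge\frac12$ a.e.\ in $B_1$ in each of the cases
\begin{enumerate}
\item[(a)] $t_2-t_1=1$ and $|\{u<1\}\cap(B_2\times(t_1,t_2))|\le\nu$;
\item[(b)] $(t_2-t_1)|B_2|\le\nu$ and $\int_{t_1}^{t_2}\mu^+\ge1/c_0$;
\item[(c)] $(t_2-t_1)|B_2|\le\nu$ and $u(\cdot,t_1)\ge1$ in $B_2$.
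\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_*=0$ in case (b) and $\lambda_*=1$ otherwise. With $c_1,c_2>0$ to be chosen, put
\[
\lambda_j(t):=\min\Big\{1,\lambda_*+c_1\int_{t_1}^t\mu^+\Big\}-c_2\int_{t_1}^t\mu^--\frac{1-2^{-j}}4,\qquad\ell_j:=(\lambda_j)_+^{1/q}\le1 .
\]
Let $\phi_j(z):=(\ell_j-z)_+$ and $\Psi_j(z):=\int_z^\infty qy^{q-1}\phi_j(y)\,dy$. Where $\ell_j>0$, the derivative of $\Psi_j$ with respect to $\lambda_j$ is $q^{-1}\ell_j^{1-q}(\ell_j^q-z^q)_+\asymp\phi_j(z)$. Elsewhere it vanishes.

Let $r_j=1+2^{-j}$ and $\eta=\zeta^p$, where $\zeta=1$ in $B_{r_{j+1}}$, $\zeta=0$ outside $B_{r_j}$ and $\Lambda=2^{j+1}$. Put $a_j(t):=|\{u(\cdot,t)<\ell_j(t)\}\cap B_{r_j}|$. Lemmas \ref{Lchain} and \ref{Len}(i), with $G=1$, give
\[
\frac d{dt}\int\Psi_j(u)\eta+\tfrac12\D\le\gamma\bb^ja_j+\big(\gamma c_1\mu^+-\gamma^{-1}c_2\mu^-+\gamma\mu^-\big)\int\phi_j(u)\eta .
\]
Keeping in $\D$ only the pairs with $u(x)\ge2$, we find $\D\ge\gamma^{-1}(\mu^+-\gamma)\int\phi_j(u)\eta$. Hence, for $c_1$ small and $c_2$ large,
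\[
\frac d{dt}\int\Psi_j(u)\eta+\tfrac14\D\le\gamma\bb^ja_j .
\]

In case (a) let $\tau_j=t_1+\frac12(1-2^{-j})$, and multiply by a piecewise linear function of time that rises from $0$ at $\tau_j$ to $1$ at $\tau_{j+1}$. In cases (b) and (c) let $\tau_j=t_1$, and note that $\Psi_j(u)=0$ in $B_2$ at time $t_1$. With $Y_j:=\int_{\tau_j}^{t_2}a_j\,dt$ we obtain in all cases
\[
\sup_{\tau_{j+1}\le t\le t_2}\int_{B_{r_{j+1}}}\Psi_j(u)+\int_{\tau_{j+1}}^{t_2}E_{r_{j+1}}(\phi_j(u))\,dt\le\gamma\bb^jY_j .
\]
Where $u<\ell_{j+1}$, we have $\ell_j^q-\ell_{j+1}^q=2^{-j-3}$, so both $\phi_j(u)$ and $\Psi_j(u)$ exceed $\gamma^{-1}\bb^{-j}$. Lemma \ref{LSob} with $f=\phi_j(u)$ and $g=\Psi_j(u)$ yields $Y_{j+1}\le\gamma\bb^jY_j^{1+\chi}$.

Since $Y_0\le\nu$, we get $Y_j\to0$ for small $\nu$. Thus $u^q(\cdot,t_2)\ge\lambda_0(t_2)-\frac14$ in $B_1$. Finally, $\lambda_0(t_2)\ge\frac34$ if $c_0\le\min\{c_1,1/(4c_2)\}$.
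\end{proof}

\section{Expansion of Positivity}\label{Sexp}

\subsection{From Mass to Measure}

We follow a truncated mass. The truncation level descends from $+\infty$, and the support of the cutoff expands. The dissipation pays for the descent because $\beta>0$.

\begin{lemma}\label{Lmass}
There are $M_0>1$ and $\tau_0\in(0,1)$, depending only on the data, with the following property. If $0<t\le\tau_0$, $[0,t]\subset I$, $\int_0^t\mu^-\le\tau_0$ and $\int_{B_5}u^q(\cdot,0)\,dx\ge M_0$, then
\[
|\{u(\cdot,t)\ge1\}\cap B_6|\ge t^{2q/\beta}.
\]
\end{lemma}

\begin{proof}
Let $\alpha:=\min\{1,\beta/(8p)\}$, $m:=p/(1-\sigma)$, and
\[
k(t):=t^{-2/\beta},\qquad\zeta(x,t):=\big(1-t^{-1/(4p)}(|x|-5)_+\big)_+,\qquad\eta:=\zeta^m .
\]
We take $\tau_0$ so small that $k\ge4$. Define
\[
\phi(z,k):=\Big(1-\Big(\frac{z+1}k\Big)^\alpha\Big)_+,\qquad\Phi(z,k):=1+\int_0^zqy^{q-1}\phi(y,k)\,dy,\qquad H(t):=\int\Phi(u,k)\eta\,dx,
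\]
and $w:=\min\{u+1,k\}$. Since $\phi\ge1-2^{-\alpha}$ on $[0,k/4]$,
\[
\gamma^{-1}w^q\le\Phi(u,k)\le2w^q,\qquad0\le k\,\partial_k\Phi(u,k)\le k^{-\alpha}w^{q+\alpha}\le w^q,\qquad H\ge|B_5| .
\]

We have $k'/k=-2/(\beta t)$ and $\eta_t=\frac m{4pt}\zeta^{m-1}(1-\zeta)$. Therefore $k'\partial_k\Phi\,\eta+\Phi\eta_t\ge0$ wherever $\zeta\le\zeta_0$, for some $\zeta_0\in(0,1)$ depending only on the data. The set $B':=\{\zeta(\cdot,t)>\zeta_0\}$ is a ball of radius between $5$ and $6$.

Lemma \ref{Len}(i) applies with $G(a)=\alpha^{-1}k^\alpha(a+1)^{1-\alpha}$ and $\Lambda^p=t^{-1/4}$. Since $k^{\alpha(p-1)}\le t^{-1/4}$ and $m-p=m\sigma$, the cutoff term is at most
\[
\gamma t^{-1/2}\int(w^q\eta)^\sigma\,dx\le\gamma t^{-1/2}H .
\]
By Lemma \ref{Lchain},
\begin{equation}\label{Hprime}
H'\ge\tfrac12\D-\frac{\gamma k^{-\alpha}}t\int_{B'}w^{q+\alpha}\,dx-\gamma t^{-1/2}H-\gamma\mu^- .
\end{equation}

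Next use Lemma \ref{Len}(iii) with $W(u)=\gamma^{-1}k^{-\alpha/p}w^{(p-1+\alpha)/p}$, and Lemma \ref{LSob} on $B'$ with $f=W(u)$ and $g=w^q$. As $p-1+q\chi=q+\beta$ and $W(u)^p\le w^q$, we get
\[
\D\ge\gamma^{-1}k^{-\alpha}H^{-\chi}\int_{B'}w^{q+\alpha+\beta}\,dx-\gamma H .
\]
Where $w^\beta\ge\gamma H^\chi/t$, with $\gamma$ large, this term absorbs the negative integral in \eqref{Hprime}. Elsewhere $w^\alpha\le\gamma(H^\chi/t)^{\alpha/\beta}$. Since $k^{-\alpha}=t^{2\alpha/\beta}$ and $\alpha/\beta\le\frac12$, we arrive at
\[
H'\ge-\gamma\big(t^{-1+\alpha/\beta}+\mu^-\big)H^2 .
\]

As $k\uparrow\infty$ we have $\Phi(z,k)\uparrow1+z^q$. Hence $\liminf_{t\downarrow0}H(t)\ge M_0$, and
\[
\frac1{H(t)}\le\frac1{M_0}+\gamma\big(\tau_0^{\alpha/\beta}+\tau_0\big).
\]
Choose $M_0:=2^{q+2}|B_6|+4$, and then $\tau_0$ so small that $H(t)\ge M_0/2$. The claim follows from
\[
H(t)\le2^{q+1}|B_6|+2k^q\,|\{u(\cdot,t)\ge1\}\cap B_6|.\qedhere
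\]
\end{proof}

\subsection{From Measure to a Pointwise Bound}

\begin{lemma}\label{Lexp}
For $\alpha_0,\tau\in(0,1)$ there is $\epsilon\in(0,1)$, depending only on the data, $\alpha_0$ and $\tau$, with the following property. If $(-\tau,0]\subset I$, $\int_{-\tau}^0\mu^-\le\epsilon^q$ and
\[
|\{u(\cdot,t)\ge1\}\cap B_6|\ge\alpha_0\qquad\text{for all }t\in(-\tau,0),
\]
then $u(\cdot,0)\ge2\epsilon$ a.e.\ in $B_1$.
\end{lemma}

\begin{proof}
Let $\kappa:=\min\{\frac12,\nu/(2|B_2|)\}$ and $\ell(t):=(|t|/\kappa)^{1/\omega}$. Given $J>2$, choose $h_0\in(0,\tau)$ with $J\ell(-h_0)\le1$, and put $h_i:=\kappa^ih_0$. Define
\[
\phi(z):=\big((z+\ell)^{1-p}-(J\ell)^{1-p}\big)_+,\qquad\Psi(\xi):=\frac1\kappa\int_\xi^\infty qy^{q-1}\big((y+1)^{1-p}-J^{1-p}\big)_+dy .
\]
Then $\partial_z[\Psi(z/\ell)]=-qz^{q-1}\phi(z)/|t|$, and $\Psi(z/\ell(t))$ is non-increasing in $t<0$.

Let $\eta=\zeta^p$ with $\zeta=1$ in $B_6$. Lemma \ref{Len}(i) applies with $G(a)=\gamma(a+\ell)$, for which $\phi G^{p-1}\le\gamma$. With Lemma \ref{Lchain} it gives
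\[
\frac d{dt}\int\Psi(u/\ell)\eta\,dx+\frac{\D}{2|t|}\le\frac\gamma{|t|}\big(1+\ell^{1-p}\mu^-\big),
\]
where $\gamma$ does not depend on $J$. Fix an integer $n\ge\max\{1,\Psi(0)\}$ and require $h_n^{-1}\ell(-h_n)^{1-p}\epsilon^q\le1$. Integration over $(-h_0,-h_n)$ yields
\[
\sum_{i<n}\frac1{h_i}\int_{-h_i}^{-h_{i+1}}\D\,dt\le\gamma n,\qquad\text{so}\qquad\int_{-h_i}^{-h_{i+1}}\D\,dt\le\gamma h_i\quad\text{for some }i<n .
\]

For $t\in(-h_0,0)$, the function $\log_+\frac{J\ell}{u+\ell}$ vanishes where $u\ge1$ and exceeds $\log(J/2)$ where $u<\ell$. By Lemma \ref{Len}(iii) and the first inequality of Lemma \ref{LSob},
\[
\alpha_0\log^p(J/2)\,|\{u(\cdot,t)<\ell(t)\}\cap B_6|\le\gamma\D .
\]
On $(-h_i,-h_{i+1})$ we have $\ell\ge k:=h_i^{1/\omega}$. Consequently
\[
|\{u<k\}\cap(B_2\times(-h_i,0))|\le\frac{\gamma h_i}{\alpha_0\log^p(J/2)}+\kappa h_i|B_2|\le\nu h_i,
\]
once $J$ is fixed large in terms of $\alpha_0$ and the data. If also $\epsilon^q\le c_0h_n^{q/\omega}$, then Lemma \ref{LDG}(a), after the scaling \eqref{scale}, gives $u(\cdot,0)\ge2^{-1/q}h_n^{1/\omega}$ in $B_1$. We decrease $\epsilon$ once more to conclude.
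\end{proof}

\section{Proof of Proposition \ref{Pup}}\label{Sup}

We may take $x_0=0$ and $\rho=1$. Let $\alpha:=\min\{\beta,\omega/p\}$, so that
\[
\alpha<p-1,\qquad p-1-\alpha+q\chi\ge q,\qquad\sigma':=(p-1)(1+\alpha)/q<1 .
\]
Put $f(y):=1-(1+y)^{-\alpha/q}$ and $F(y):=\int_0^yf\asymp\min\{y,y^2\}$. For $1\le\lambda\le\gamma$ let
\[
\phi(z,\lambda):=f\big((z_+^q-\lambda)_+\big),\qquad\Phi(z,\lambda):=F\big((z^q-\lambda)_+\big),\qquad\ell:=\lambda^{1/q}.
\]
Then $\partial_\lambda\Phi=-\phi$, and $\partial_z\phi\asymp z^{-1-\alpha}$ for $z>\ell$. So Lemma \ref{Len}(ii),(iii) applies with
\[
G(a)=\gamma a^{1+\alpha},\qquad W(z)=\gamma^{-1}\big(z^{(p-1-\alpha)/p}-\ell^{(p-1-\alpha)/p}\big)_+ .
\]

\emph{Step 1: the mass.} By \eqref{scale} assume $M=1$, so that $\tau\le1$. Let $S(r):=\sup_{[t_1,t_2]}\int_{B_r}u^q$, which is finite for $r\le4$. For $3\le r<r'\le4$ take $\lambda=1$ and $\eta=\zeta^p$, with $\zeta=1$ in $B_r$ and $\zeta=0$ outside $B_{(r+r')/2}$.

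The last term in Lemma \ref{Len}(ii) is at most $\gamma(r'-r)^{-N-p}\mu^+$. Moreover $\Phi\le z^q\le\gamma(1+\Phi)$. Lemma \ref{Lchain} and the inequalities of H\"older and Young give
\[
S(r)\le\gamma(r'-r)^{-N-p}\big(1+S(r')^{\sigma'}\big)\le\tfrac12S(r')+\gamma(r'-r)^{-\gamma}.
\]
Hence $S(3)\le\gamma$, which is the first estimate in \eqref{up}.

\emph{Step 2: a De Giorgi iteration.} We claim that, for some $\nu_1\in(0,1)$ depending only on the data,
\begin{equation}\label{claim}
\tau\le1,\quad\int_{t_1}^{t_2}\mu^+\le1,\quad S(3)\le\nu_1\tau^{1/\chi}\qquad\Longrightarrow\qquad u(\cdot,t_2)\le\gamma\ \text{ in }B_1 .
\end{equation}
Let $r_j=1+2^{-j}$ and $\tau_j=t_1+\frac\tau2(1-2^{-j})$. Take $\zeta=1$ in $B_{r_{j+1}}$ and $\zeta=0$ outside $B_{(r_j+r_{j+1})/2}$. Since $S(3)\le1$, for $y\in\operatorname{supp}\zeta$ we have
\[
\int_{\R^N\setminus B_{r_j}}u_+(x)^{p-1}K\,dx\le\gamma\bb^j\int_{B_3}u^{p-1}dx+c_3\mu^+\le\gamma\bb^j+c_3\mu^+,
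\]
with $c_3$ depending only on the data. Choose $\lambda_j(t):=2-2^{-j}+c_3\int_{t_1}^t\mu^+$. The term $c_3\mu^+$ is then cancelled by $\lambda_j'\partial_\lambda\Phi$, and
\[
\frac d{dt}\int\Phi(u,\lambda_j)\zeta^p+\tfrac12\D\le\gamma\bb^jy_j,\qquad y_j(t):=\int_{B_{r_j}\cap\{u^q>\lambda_j\}}u^q\,dx .
\]
Let $Z_j:=\tau^{-1}\int_{\tau_j}^{t_2}y_j\,dt$, and let $W_j$ be the function $W$ for $\lambda=\lambda_j$. A cutoff in time gives
\[
\sup_{\tau_{j+1}\le t\le t_2}\int_{B_{r_{j+1}}}\Phi(u,\lambda_j)+\int_{\tau_{j+1}}^{t_2}\Big[E_{r_{j+1}}(W_j(u))+\int_{B_{r_{j+1}}}W_j(u)^p\Big]dt\le\gamma\bb^jZ_j .
\]
Where $u^q>\lambda_{j+1}$, we have $u^q-\lambda_j\ge\gamma^{-1}2^{-j}u^q$. On this set, therefore,
\[
W_j(u)^p\,\Phi(u,\lambda_j)^\chi\ge\gamma^{-1}\bb^{-j}u^{p-1-\alpha+q\chi}\ge\gamma^{-1}\bb^{-j}u^q .
\]
Lemma \ref{LSob} yields $Z_{j+1}\le\gamma\tau^{-1}\bb^jZ_j^{1+\chi}$. As $Z_0\le\nu_1\tau^{1/\chi}$, we get $Z_j\to0$ for small $\nu_1$. Thus $u^q(\cdot,t_2)\le2+c_3$ in $B_1$, which proves \eqref{claim}.

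\emph{Step 3.} Rescale by \eqref{scale} with $k:=A(M^\chi/\tau)^{1/\beta}$, $A\ge1$. Since $\tau\le M^{\omega/q}$, we have $k^q\ge M$, so the first two conditions in \eqref{claim} hold. By Step 1, the third holds if
\[
\gamma Mk^{-q}\le\nu_1(\tau k^{-\omega})^{1/\chi},\qquad\text{that is,}\qquad A^\beta\ge(\gamma/\nu_1)^\chi .
\]
This proves the second estimate in \eqref{up}.\qed

\section{Proof of Proposition \ref{Pback}}\label{Sback}

Let $\tau:=\min\{\tau_0,\nu/|B_2|\}$. Let $\epsilon$ be given by Lemma \ref{Lexp} for the time length $\tau/4$ and $\alpha_0=(\tau/4)^{2q/\beta}$. Decrease it so that $\epsilon^q\le\min\{c_0,\tau_0,\frac14\}$ and $\epsilon^\omega<\tau$, and put $L:=\tau\epsilon^{-\omega}$. After the scaling \eqref{scale} with $k/\epsilon$ in place of $k$, we have a solution in $B_8\times(-\tau,0]$ with
\[
\essinf_{B_1}u(\cdot,0)\le\epsilon,\qquad\int_{-\tau}^0\mu^-\le\epsilon^q .
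\]

Lemma \ref{LDG}(b), applied on $[t_1,0]$ with $t_1\downarrow-\tau$, shows that $\int_{-\tau}^0\mu^+\le1/c_0$. Suppose next that $\int_{B_5}u^q(\cdot,t_1)\ge M_0$ for some $t_1\in(-\tau,-\tau/2]$. By Lemma \ref{Lmass}, $|\{u(\cdot,t)\ge1\}\cap B_6|\ge\alpha_0$ for all $t\in(-\tau/4,0)$. Lemma \ref{Lexp} then gives $u(\cdot,0)\ge2\epsilon$ in $B_1$, a contradiction. This proves \eqref{back1}.

Now apply Proposition \ref{Pup} on $[-3\tau/4,t]$, where $t$ is any of the times allowed in the statement. The length of this interval lies between $\tau/4$ and $2\tau$, and $M\le\gamma$. This proves \eqref{back2} and the last assertion.\qed

\subsection*{Continuity}
We can now prove the first claim of Theorem \ref{T1}. By Proposition \ref{Pup}, $u$ is locally bounded. Let $u_*$ and $u^*$ be its essential lower and upper limits. It suffices to show that $u_*=u^*$ at every point of $\Omega_T$. Where $u_*>0$, this is Remark \ref{Rcont}.

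Let $u_*(x_0,t_0)=0$ and fix $k>0$. As $u_-$ vanishes near $x_0$, the functions $\mu^-_{x_0,\rho}$ have a locally integrable majorant that is independent of $\rho$. So we can fix $\rho$ such that, with $\theta=Lk^\omega\rho^{sp}$, we have $Q_{8\rho,2\theta}\Subset\Omega_T$ and $\int_{t_0-2\theta}^{t_0+2\theta}\mu^-_{x_0,\rho}\le k^q$. Next choose $h<\theta/4$ with $\int_{t_0-h}^{t_0+h}\mu^+_{x_0,\rho}\le k^q$.

There is $t'\in(t_0-h,t_0+h)$ with $\essinf_{B_\rho(x_0)}u(\cdot,t')\le k$. Proposition \ref{Pback} at time $t'$ gives $u\le\gamma k$ in $Q_{\rho,h}$. Since $k$ is arbitrary, $u^*(x_0,t_0)=0$. From now on all solutions are taken continuous.

\section{Proof of Proposition \ref{Pcomp}}\label{Scomp}

By scaling, let $k=\rho=1$, so that $\theta=L$ and $R\ge4$. For a measure $\nn$ write
\[
P_r\nn(x):=(1-s)\int\frac{d\nn(y)}{(r+|x-y|)^{N+sp}} .
\]
The main task is to bound
\[
X:=P_1\nn(0)=\int_0^{t_*}\mu^+_{0,1}\,dt,\qquad\text{where}\quad d\nn:=\Big(\int_0^{t_*}u_+^{p-1}(y,t)\,dt\Big)dy .
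\]

\emph{Step 1: a stationary profile.} For $x\in B_{2R}$ define
\[
U(x):=\min_{0<t\le L}\big(\tilde u(x,t)+1\big)\Big(\frac Lt\Big)^{1/\omega}\ge1,\qquad r(x):=U(x)^{-\omega/(sp)}\le1 .
\]
The function $U$ is upper semicontinuous and bounded. Let $d\mm:=U^{p-1}\mathbf 1_{B_{2R}}\,dy$. We claim that, for $x\in B_{2R}$ and $r=r(x)$,
\begin{gather}
\limsup_{t\downarrow0}\fint_{B_{4r}(x)}u^q(\cdot,t)\le\gamma U(x)^q,\qquad\limsup_{t\downarrow0}\int_{B_4}u^q(\cdot,t)\le\gamma,\label{U1}\\
P_r\mm(x)\le\gamma U(x)^q,\qquad P_1\mm(0)\le\gamma,\label{U2}\\
U(x)\le\gamma U(y)\qquad\text{for }y\in B_r(x)\cap B_{2R}.\label{U3}
\end{gather}

Let $t_x$ be a minimizing time, and set
\[
k_x:=\tilde u(x,t_x)+1=U(x)(t_x/L)^{1/\omega}.
\]
Then $1\le k_x\le U(x)$ and $Lk_x^\omega r^{sp}=t_x$. Also $B_{8r}(x)\subset B_{4R}$, and $|x-y|\ge|y|/2$ on the support of $\tilde u_-$. So, by \eqref{comphyp}, Proposition \ref{Pback} applies to $\tilde u$ at $(x,t_x)$ with level $k_x$ and radius $r$. It also applies at $(0,L)$ with level $1$ and radius $1$. In both cases the cylinder reaches down to $t=0$, and \eqref{U1} follows from \eqref{back1} and \eqref{init}.

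By the definition of $U$,
\[
U(y)^{p-1}(t/L)^{(p-1)/\omega}\le\gamma\big(\tilde u(y,t)^{p-1}+1\big)\qquad\text{in }B_{2R}\times(0,L].
\]
Apply $P_r$ at $x$ and integrate over $(0,t_x)$. Since $\frac{p-1}\omega+1=\frac q\omega$, \eqref{back1} gives
\[
(t_x/L)^{q/\omega}P_r\mm(x)\le\gamma\big(k_x^q+t_xr^{-sp}\big)\le\gamma k_x^q=\gamma(t_x/L)^{q/\omega}U(x)^q .
\]
The same computation at $(0,L)$ completes the proof of \eqref{U2}.

In \eqref{U3} we may assume $U(y)<U(x)$. Then $|x-y|<r(x)<r(y)$, and \eqref{back2} at $(y,t_y)$ gives $\tilde u(x,t_y)+1\le\gamma k_y$. Hence $U(x)\le\gamma k_y(L/t_y)^{1/\omega}=\gamma U(y)$.

\emph{Step 2: a sublinear inequality.} By \eqref{U1} and the compactness of $\overline B_R$, the integral $\int_{B_R}u^q$ stays bounded as $t\downarrow0$. Together with \eqref{comphyp} this shows that $X<\infty$.

Apply the first estimate in \eqref{up} to $u$ with centre $x$ and radius $r=r(x)$, and let $t_1\downarrow0$. Using \eqref{U1} and $(t_*/r^{sp})^{q/\omega}\le\gamma U(x)^q$, we get
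\[
\sup_{0<t\le t_*}\fint_{B_r(x)}u^q\le\gamma\big(U(x)^q+P_r\nn(x)\big).
\]
By Jensen's inequality,
\begin{equation}\label{sub}
\nn(B_r(x))\le\gamma r^N\big(U(x)^q+P_r\nn(x)\big)^\sigma .
\end{equation}

\emph{Step 3: the maximal function.} Let $R_i:=2^{-i}R$ for $0\le i\le n$, where $R_n\in[2,4)$. Let $\nn_i$ be the restriction of $\nn$ to $B_{2R_i}$, and put
\[
\mathcal M_i(y):=\sup_{h>0}\frac{\nn_i(B_h(y))}{\mm(B_h(y))},\qquad y\in B_{2R}.
\]
The centred maximal operator of any Radon measure is of weak type $(1,1)$, with a constant depending only on $N$ \cite[Theorem 2.19]{Mat}. That is, $\mm(\{\mathcal M_i>\lambda\})\le\gamma\,\nn(B_{2R_i})/\lambda$. Since $\sigma<1$, integration in $\lambda$ gives Kolmogorov's inequality
\begin{equation}\label{Kol}
\int_{B_{2R_i}}\mathcal M_i^\sigma\,d\mm\le\gamma\,\mm(B_{2R_i})^{1-\sigma}\,\nn(B_{2R_i})^\sigma .
\end{equation}

Let $x\in B_{R_i}$, $r=r(x)$ and $y\in B_r(x)\subset B_{2R_i}$. Clearly $P_r\nn(x)\le P_r\nn_i(x)+\gamma X$. The kernel of $P_r$ is radially decreasing, so $P_r\nn_i(y)\le\mathcal M_i(y)P_r\mm(y)$. Moreover, the values of $P_r$ at $x$ and at $y$ are comparable. By \eqref{U2} and \eqref{U3},
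\[
U(x)^q+P_r\nn_i(x)\le\gamma U(x)^q\big(1+\mathcal M_i(y)\big)\le\gamma U(y)^q\big(1+\mathcal M_i(y)\big).
\]
Raise this to the power $\sigma$, integrate over $y\in B_r(x)$, and insert the result in \eqref{sub}:
\[
\nn(B_r(x))\le\gamma\int_{B_r(x)}(1+\mathcal M_i^\sigma)\,d\mm+\gamma X^\sigma|B_r| .
\]
By Besicovitch's theorem, countably many of these balls cover $B_{R_i}$ with overlap bounded in terms of $N$. Summing over them and using \eqref{Kol}, we obtain
\begin{equation}\label{dyadic}
\nn(B_{R_i})\le\gamma\,\mm(B_{2R_i})+\gamma\,\mm(B_{2R_i})^{1-\sigma}\,\nn(B_{2R_i})^\sigma+\gamma X^\sigma R_i^N .
\end{equation}

\emph{Step 4: conclusion.} Let $w_i:=(1-s)R_i^{-N-sp}$. Summing geometric series, and using \eqref{U2} and \eqref{comphyp}, we have
\[
\sum_iw_i\,\mm(B_{2R_i})\le\gamma,\qquad\sum_iw_i\,\nn(B_{2R_i})\le\gamma X,\qquad\sum_iw_iR_i^N\le\gamma,\qquad X\le1+\gamma\sum_iw_i\,\nn(B_{R_i}).
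\]
Multiply \eqref{dyadic} by $w_i$, sum over $i$, and apply H\"older's inequality. This gives $X\le\gamma+\gamma X^\sigma$, with $\gamma$ independent of $R$. As $X$ is finite, $X\le\gamma$.

Finally, apply Proposition \ref{Pup} in the unit ball on $[t_1,t_*]$ with $t_1\downarrow0$. By \eqref{U1} we have $M\le\gamma$ for small $t_1$, and $t_*\ge L/2$. Hence $u(\cdot,t_*)\le\gamma$ in $B_1$.\qed

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{Sthm}

Let $L$ be as in Proposition \ref{Pback}, and let $\gamma_0$ be the larger of the constants in \eqref{back2} and Proposition \ref{Pcomp}. Fix $\varepsilon\le1/(2\gamma_0)$ such that $\delta:=L\varepsilon^\omega/4\le\frac18$, and put $C_1:=2^{(N+p)/q}/\varepsilon$. The level $k:=\varepsilon u_0$ then has the time scale $Lk^\omega\rho^{sp}=4\delta\theta$.

\begin{proof}[Proof of Theorem \ref{T1}]
Continuity was proved in Section \ref{Sback}. The hypothesis on $u_-$ gives $\int_{t_0-L\theta}^{t_0+L\theta}\mu^-_{x_0,\rho}\le k^q$. Proposition \ref{Pback} at $(x_0,t_0)$ with level $u_0$ yields the left inequality in \eqref{H1} and the right one in \eqref{H2}.

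Suppose that $\inf_{B_\rho(x_0)}u(\cdot,t)\le k$ for some $t\in[t_0,t_0+\delta\theta)$. Proposition \ref{Pback} at $(x_0,t)$ with level $k$ gives $u_0\le\gamma_0k\le u_0/2$, which is absurd. This proves \eqref{H1}.

The left inequality in \eqref{H2} is clear if $\int_{t_0-\delta\theta}^{t_0}\mu^+_{x_0,\rho}>k^q$. Otherwise the last assertion of Proposition \ref{Pback} gives the same contradiction for $t\in(t_0-\delta\theta,t_0)$. Then $u>k$ in $B_\rho(x_0)\times(t_0-\delta\theta,t_0)$, and the integral in \eqref{H2} is at least $\delta\theta\rho^{-sp}k^{p-1}=\delta\varepsilon^{p-1}u_0^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use Proposition \ref{Pcomp} with $\tilde u=u$. Then \eqref{init} is trivial, and \eqref{comphyp} follows from \eqref{outer} for both levels $u_0$ and $k$. With level $u_0$ and time origin $t_0-L\theta$, we get $u\le\gamma_0u_0$ in $Q_{\rho,\delta\theta}$.

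Suppose that $\inf_{B_\rho(x_0)}u(\cdot,t)\le k$ for some $t$ with $|t-t_0|<\delta\theta$. With level $k$ and time origin $t-4\delta\theta$, we get $u_0\le\gamma_0k\le u_0/2$. This contradiction proves \eqref{H3}. If $\Omega=\R^N$, then $\Tail(u,Q_{R,L\theta})\to0$ as $R\to\infty$, so \eqref{outer} holds for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{Pback} to $u$ at $(y,t)$, with level $u(y,t)+1$ and with the radius for which the cylinder starts at time $0$. By \eqref{back1}, $\int_0^t\mu^+_{y,1}<\infty$.

Take $k'>\tilde u(y,\tau)$ and define $\rho$ by $L(k')^\omega\rho^{sp}=\tau$. If $k'$ is close to $\tilde u(y,\tau)$, then $|x-y|<\rho$. Condition \eqref{comphyp}, centred at $y$ and with $t_*=t$, holds for large $R$. Proposition \ref{Pcomp} gives $u(x,t)\le\gamma_0k'$, and we let $k'\downarrow\tilde u(y,\tau)$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{Ssharp}

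Now $sp\le N\omega/q<N$, so Section \ref{Saux} applies with $s_0=s$. Fix $\psi\in C_c^\infty(B_3)$ with $0\le\psi\le1$ and $\psi=1$ in $B_2$. For $\epsilon\in(0,1)$ we first construct a weak solution in $\R^N\times[0,\infty)$ such that
\begin{equation}\label{ex}
u(\cdot,0)=\epsilon+\psi,\qquad\epsilon\le u\le1+\epsilon,\qquad\int_{\R^N}\big(u^q(\cdot,t)-\epsilon^q\big)dx\le2^q|B_3|\quad\text{for all }t .
\end{equation}

Let $g:\R\to\R$ be increasing and bi-Lipschitz, with $g(z)=(\epsilon+z)^q-\epsilon^q$ on $[0,1]$. Let $V:=\{w\in L^2(\R^N):\E(w,w)<\infty\}$, which is a reflexive space. Given $h>0$, put $w_0=\psi$. Minimizing a coercive convex functional, we find successively $w_n\in V$ with
\[
\int\big(g(w_n)-g(w_{n-1})\big)\varphi\,dx+h\,\E(w_n,\varphi)=0\qquad\text{for all }\varphi\in V .
\]
The test functions $(w_n)_-$ and $(w_n-1)_+$ give $0\le w_n\le1$. The test function $\min\{w_n/a,1\}$, with $a\downarrow0$, gives $\int g(w_n)\le\int g(w_{n-1})$. The test function $w_n-w_{n-1}$ gives
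\[
\sum_nh^{-1}\|w_n-w_{n-1}\|_{L^2}^2+\sup_n\E(w_n,w_n)\le C(\epsilon).
\]

By the compact Sobolev embedding and the Arzel\`a--Ascoli theorem, a subsequence of the piecewise constant interpolants converges as $h\to0$ to some $w\in C([0,\infty);L^2)$. The convergence is in $L^2_{loc}$, locally uniformly in $t$, and almost everywhere. The fluxes are bounded in $L^{p/(p-1)}$ and converge a.e., hence weakly. So $u:=\epsilon+w$ is a weak solution, and \eqref{ex} follows from Fatou's lemma. By Remark \ref{Rcont}, $u$ is continuous for $t>0$.

Let $t_0:=\nu/|B_2|$, which does not depend on $\epsilon$. By Lemma \ref{LDG}(c), $u(\cdot,t_0)\ge2^{-1/q}$ in $B_1$. By \eqref{ex}, $\inf u(\cdot,t_0)=\epsilon$. So every $k\in(\epsilon,2^{-1/q})$ equals $u(x_k,t_0)$ for some $x_k$. Put $\theta:=t_0/(2L)$ and $t_1:=t_0+\delta\theta$, and define $\rho_k$ by $k^\omega\rho_k^{sp}=\theta$.

Suppose the theorem is false. Then $u(\cdot,t_1)\ge k/C$ in $B_{\rho_k}(x_k)$ for all these $k$. Since $N\omega/(sp)\ge q$ and $k<1$,
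\[
|\{u(\cdot,t_1)\ge k/C\}|\ge|B_1|\,\theta^{N/(sp)}k^{-N\omega/(sp)}\ge c\,k^{-q},
\]
with $c>0$ independent of $\epsilon$. Therefore
\[
2^q|B_3|\ge\int_\epsilon^\infty q\lambda^{q-1}|\{u(\cdot,t_1)\ge\lambda\}|\,d\lambda\ge\frac{cq}{C^q}\int_\epsilon^{2^{-1/q}/C}\frac{d\lambda}\lambda ,
\]
which is impossible for small $\epsilon$.\qed

\end{document}
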